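# Bifurcation diagram of the three-vortex problem in a trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bifurcation diagram of two point vortices in a trapped Bose–Einstein condensate is known in closed form. We extend this result to three vortices, for every value of the interaction parameter $b>0$. For arbitrary positive intensities, we parametrize all non-collinear critical points of the momentum map by square roots and compute their characteristic polynomial. For equal intensities, the whole diagram consists of four explicit curves, and we count their cusps. At $b=1$ one curve shrinks to a point, which gives a continuum of relative equilibria with the same energy and moment of vorticity. As an application, we find the Morse index on every curve and study the stability of the critical trajectories.

## 1. Introduction

We consider vortices with positions $z_k\in\mathbb C$ and intensities $\Gamma_k>0$ in a harmonic trap. Put $\rho_k=|z_k|^2$ and $z_{ij}=z_i-z_j$. The equations of motion are $\Gamma_k\dot z_k=-\mathrm i\,\partial H/\partial\bar z_k$, where

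$$H=\sum_k\Gamma_k^2\ln(1-\rho_k)-b\sum_{i<j}\Gamma_i\Gamma_j\ln|z_{ij}|^2,\qquad b>0 .$$

The phase space is given by $\rho_k<1$ and $z_{ij}\ne0$. The moment of vorticity $F=\sum\Gamma_k\rho_k$ is a first integral.

The *bifurcation diagram* $\Sigma$ is the set of critical values $(f,h)$ of the momentum map $(F,H)$. Since $dF\neq0$, a point is critical exactly when $dK=0$, where $K=H+\omega F$ for some $\omega$. Thus the critical points are the relative equilibria, and $\omega$ is their angular velocity. Along any family of them, $dh=-\omega\,df$.

For two vortices, Ryabov [1] parametrized $\Sigma$ for all intensities and all $b$. He also found the types of the critical trajectories for equal intensities. Bifurcations of Liouville tori and a generalized two-vortex model were studied in [2, 3].

Less is known for three vortices, where chaotic motions are observed. Navarro et al. [4] found the stability threshold of the equilateral triangle; see also [5, 6] for symmetric configurations. Isosceles branches and their fold were followed numerically in [4, 7]. For the related problem of three equal vortices in an ideal fluid in a disk, isosceles and asymmetric collinear equilibria were found in [8, 9]. We know of no published exhaustive description of the critical set for three trapped vortices, and of no explicit solution for unequal intensities.

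The aim of this paper is to carry the results of [1] over to three vortices. Theorems 1 and 4 give the non-collinear part of $\Sigma$ and its stability for arbitrary positive intensities. Theorems 2, 3 and 5 give the entire diagram and its Morse indices for equal intensities. The continuum in Theorem 3 occurs with all intensities positive, whereas Roberts's continuum in the plane [10] needs one of opposite sign.

Two questions remain open. We do not parametrize the collinear equilibria for unequal intensities. On one curve, for $b\ge1$, we do not count the changes of linear stability type.

As in [1], we split the critical set into invariant subsystems. For collinear configurations we use Stieltjes's method of passing to the polynomial whose roots are the positions [11, §6.7].

## 2. Critical subsystems and the bifurcation diagram of the momentum map

Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and

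$$g_k=\Gamma_i+\Gamma_j,\quad w_k=\Gamma_kg_k,\quad \sigma=\sum\Gamma_i\Gamma_j,\quad d_k=|z_{ij}|^2,\quad S=\sum\Gamma_kd_k .$$

Note that $\sum w_k=2\sigma$ and $\sigma-w_k=\Gamma_i\Gamma_j$. The condition $dK=0$ reads

$$\Big(\omega-\frac{\Gamma_k}{1-\rho_k}\Big)z_k=b\sum_{l\ne k}\frac{\Gamma_lz_{kl}}{|z_{kl}|^2}. \tag{2.1}$$

A configuration is *collinear* if it lies on a line through the centre of the trap.

**Lemma.** *At a non-collinear configuration, $H$ is stationary under rotations of the individual vortices about the centre if and only if $\sum\Gamma_kd_kz_k=0$. In this case the centre lies inside the vortex triangle, and $q=\sigma d_1d_2d_3/S^2$ satisfies*

$$\rho_k+q=\frac{g_kd_id_j}{S},\qquad \sum_{l\ne k}\frac{\Gamma_lz_{kl}}{|z_{kl}|^2}=\frac{g_kz_k}{\rho_k+q},\qquad \sum_k\frac{w_kq}{\rho_k+q}=\sigma . \tag{2.2}$$

*Proof.* Put $[z_i,z_j]=\operatorname{Im}\bar z_iz_j$. Stationarity means that the three numbers $\Gamma_i\Gamma_j[z_i,z_j]/d_k$ are equal. They are nonzero because the configuration is not collinear. Hence $[z_i,z_j]$ is proportional to $\Gamma_kd_k$, and the identity $\sum[z_i,z_j]z_k=0$ gives $\sum\Gamma_kd_kz_k=0$.

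Conversely, this relation is equivalent to

$$Sz_1=\Gamma_2d_2z_{12}+\Gamma_3d_3z_{13}. \tag{2.3}$$

So the sum in (2.1) for $k=1$ equals $Sz_1/(d_2d_3)$, which is parallel to $z_1$. The same holds cyclically, and stationarity follows.

Taking the squared modulus in (2.3) gives $S^2\rho_1=d_2d_3(g_1S-\sigma d_1)$. This proves the first two formulas in (2.2). The third follows from $q/(\rho_k+q)=\sigma d_k/(Sg_k)$. ∎

For $\tau\ge\max_k(\sqrt{\Gamma_k}+\sqrt{bg_k})^2$, the equation

$$\frac{\Gamma_k}{1-u}+\frac{bg_k}{u}=\tau \tag{2.4}$$

has in $(0,1)$ the roots

$$u_k^\pm=\frac{\tau-\Gamma_k+bg_k\pm\sqrt{(\tau-\Gamma_k+bg_k)^2-4\tau bg_k}}{2\tau}.$$

**Theorem 1.** *Let $\Gamma_k>0$ and $b>0$. Up to rotation and reflection, the non-collinear critical points are in one-to-one correspondence with the choices of $\tau$ and $u_k\in\{u_k^-,u_k^+\}$ for which the numbers $\sqrt{g_k/u_k}$ satisfy the strict triangle inequalities. With $\kappa=\sigma\big/\sum(w_k/u_k)$, the correspondence is*

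$$\rho_k=\frac{u_k-\kappa}{1-\kappa},\qquad d_k=\frac{\sigma u_iu_j}{g_ig_j\kappa(1-\kappa)},\qquad \omega=\tau(1-\kappa). \tag{2.5}$$

*The corresponding part of $\Sigma$ is*

$$f=\sum_k\Gamma_k\frac{u_k-\kappa}{1-\kappa},\qquad h=\sum_k\Gamma_k^2\ln\frac{1-u_k}{1-\kappa}-b\sum_{i<j}\Gamma_i\Gamma_j\ln\frac{\sigma u_iu_j}{g_ig_j\kappa(1-\kappa)} . \tag{2.6}$$

*Proof.* By the Lemma, (2.1) becomes

$$\frac{\Gamma_k}{1-\rho_k}+\frac{bg_k}{\rho_k+q}=\omega .$$

Put $u_k=(\rho_k+q)/(1+q)$, $\kappa=q/(1+q)$ and $\tau=\omega(1+q)$. Then the equations separate into (2.4). The relations (2.2) give the formula for $\kappa$ and (2.5). Since $d_k$ is proportional to $g_k/u_k$, the triangle inequalities hold.

Conversely, take such $u_k$. Then $0<\kappa<1/2$. Build a triangle with the squared sides $d_k$ of (2.5), and translate it so that $\sum\Gamma_kd_kz_k=0$. Substitution in (2.2) gives $q=\kappa/(1-\kappa)$ and $\rho_k+q=u_k/(1-\kappa)$. Hence $\rho_k<1$, and (2.1) holds. ∎

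**Remark.** For two vortices on opposite sides of the centre, the last two relations in (2.2) hold with $q=|z_1z_2|$, $g_1=\Gamma_2$, $g_2=\Gamma_1$ and $\sigma=\Gamma_1\Gamma_2$. So (2.6) also reproduces the curve of [1].

We now turn to equal intensities, $\Gamma_k=1$. For real $N,t$, write

$$\varepsilon=t-4,\qquad m=19t-4t^2-4,\qquad U=\varepsilon N(N+t)+t^2,$$

$$G=N^2+tN+2t,\qquad G_1=N^2+2(t-1)N+5t,\qquad G_2=\varepsilon N+2t .$$

For $N>0$, let $t(N)$ be the unique positive root of $bU=t(8-t)$, that is, of

$$(bN+b+1)t^2+(bN^2-4bN-8)t-4bN^2=0. \tag{2.7}$$

Let $t_0$ be the unique solution of $m^2=bt(2t-7)^2(5t-4)$ with $t>7/2$ and $m>0$. Put $N_0=9t_0(t_0-2)/m(t_0)$.

**Theorem 2.** *Let $\Gamma_k=1$ and $b>0$. Up to rotation, reflection and relabelling, the critical set consists of the following four families, and $\Sigma=\gamma_1\cup\gamma_2\cup\gamma_3\cup\gamma_4$.*

1. *Equilateral triangles:*
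$$\gamma_1:\quad h=3\ln(1-f/3)-3b\ln f,\qquad 0<f<3 .$$

2. *Isosceles triangles. Put $\nu=1/(2b)$, $\xi=\nu/\eta$, $X=1+\xi$, $Y=1+\eta$ and $Q=3+2\xi+4\eta$. The parameter $\eta>0$ is restricted by $X<4Y$, and*
$$\gamma_2:\quad f=\frac{9+\nu+9\xi+9\eta+4\xi^2+4\eta^2}{QXY},\qquad h=\ln\frac{8\xi\eta^2(X+2Y)^3}{XY^2Q^3}-b\ln\frac{(X+2Y)^6}{Q^3X^2Y^4}.$$

3. *Symmetric collinear configurations $(-\sqrt\rho,0,\sqrt\rho)$, with $f=2\rho$:*
$$\gamma_3:\quad h=2\ln(1-f/2)-b\ln(f^3/2),\qquad 0<f<2 .$$

4. *Asymmetric collinear configurations. For $N>N_0$, $t=t(N)$ and $\omega=(N+1)G_2/U$,*
$$\gamma_4:\quad f=1-\frac{\varepsilon G_1}{(N+1)G_2},\qquad h=\ln\frac{G}{(N+1)^2\omega}-b\ln\frac{t(8-t)^3G}{(N+1)^3G_2^2}.$$

*Proof.* **Triangles.** The three equations (2.4) now coincide, so two of the $u_k$ are equal. If all three are equal, we get $\gamma_1$. Otherwise let $u_1=1/X$ and $u_2=u_3=1/Y$. These are the two roots of (2.4) exactly when $\xi\eta=\nu$. The triangle inequality is $X<4Y$, and $\kappa=3/(2X+4Y)$. Now (2.6) gives $\gamma_2$.

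**Collinear configurations: the equations.** Let the positions be real, $x_1<x_2<x_3$, and put $D(x)=\omega-1/(1-x^2)$. Then (2.1) is

$$x_kD(x_k)=b\sum_{l\ne k}\frac1{x_k-x_l}. \tag{2.8}$$

The equation of the outermost vortex gives $\omega>1$. Let $P=\prod(x-x_k)=x^3+px^2+rx+s$. For distinct roots, (2.8) is equivalent to the identity

$$b(1-x^2)(3x+p)-x(\omega-1-\omega x^2)P'=(3\omega x^2-\omega px+\beta)P$$

with some constant $\beta$. Comparing coefficients, we obtain

$$\begin{aligned}\omega(p^2-2r)&=\beta+3(\omega-1+b),&\qquad 3\omega s&=p(\omega r-\beta-b-2\omega+2),\\ \omega ps&=(\beta+\omega-1)r-3b,&\qquad \beta s&=bp .\end{aligned} \tag{2.9}$$

If $p=0$, then $s=0$. This gives $\gamma_3$, with $\omega=1/(1-\rho)+3b/(2\rho)$.

**A priori inequalities.** Let $p\ne0$. Then $s\neq0$, and after a reflection $x_2>0$. Write $D_k=D(x_k)$.

Since $D$ decreases with $|x|$, we have $D_2>D_3>0$. If $x_1>0$, then $D_1>0$, contrary to (2.8). So $x_1=-a$ with $a>0$. From $D_2>0$ we get $x_3-x_2>x_2+a$.

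We claim that $x_2<a$. By (2.8),

$$D_1>\frac{b}{a(x_2+a)},\qquad D_2<\frac{b}{x_2(x_2+a)}.$$

This excludes $x_2=a$. If $x_2>a$, it gives

$$\frac{D_1-D_2}{x_2^2-a^2}>\frac{b}{ax_2(x_2+a)^2}>\frac{b}{x_2(x_2+a)^2(3x_2+a)}>\frac{D_2-D_3}{x_3^2-x_2^2},$$

which contradicts the convexity of $\rho\mapsto1/(1-\rho)$. The claim follows.

Define $N$ and $t$ by

$$s=-\frac p{N+1},\qquad r=-\frac{t+1}{N+1}.$$

Since $p<0<s$, we have $N+1>0$. The identity

$$-\frac t{N+1}=\frac{(x_1+x_2)(x_1+x_3)(x_2+x_3)}{x_1+x_2+x_3} \tag{2.10}$$

gives $t>0$. Finally, $2(1+r)=P(1)-P(-1)>0$ gives $N>t$.

**Solution of the equations.** Take the fourth, second and third equations of (2.9), in this order. They give

$$\beta=-b(N+1),\qquad \omega=\frac{(N+1)(bN+2)}{2N+t},\qquad \omega p^2=(t+1)(\omega-1)+(2-t)b(N+1).$$

The first equation then becomes $bU=t(8-t)$. Eliminating $b$, we find

$$\omega=\frac{(N+1)G_2}{U},\qquad p^2=\frac{mN-9t(t-2)}{(N+1)G_2}. \tag{2.11}$$

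The equation $bU=t(8-t)$ is impossible for $t\ge8$. Hence $U>0$ and $G_2>0$. Since $U>0$ and $N>t$, we have $t>7/2$. Therefore $(N,t)$ lies in the region

$$\mathcal U=\{N>0,\ t>7/2,\ mN>9t(t-2)\}.$$

Substituting (2.11) in the symmetric functions of the roots gives

$$\prod(1-x_k^2)=(1+r)^2-(p+s)^2=\frac{G}{(N+1)^2\omega},\qquad \operatorname{disc}P=\frac{t(8-t)^3G}{(N+1)^3G_2^2}. \tag{2.12}$$

Together with $f=p^2-2r$, these are the formulas for $\gamma_4$.

Conversely, let $(N,t)\in\mathcal U$ satisfy (2.7), and define $P$ and $\omega$ by the formulas above. Since $9(t-2)-m=2(2t-7)(t+1)>0$, we have $N>t$. By (2.12), $P$ has three distinct real roots and $P(-1)<0<P(1)$. So either all roots lie in $(-1,1)$, or one does and the other two lie beyond the same endpoint. In the second case the right side of (2.10) would be positive, which is impossible. Thus we obtain a critical point.

**The range of $N$.** As $N\to\infty$ we have $t(N)\to4$, so the graph of $t(N)$ eventually lies in $\mathcal U$. For $N\le7/2$ it lies outside $\mathcal U$.

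The boundary of $\mathcal U$ has two parts. The first is the ray $t=7/2$, $N\ge7/2$. There $U\le0$, so the graph avoids it. The second is the arc $mN=9t(t-2)$, on which

$$\frac{t(8-t)}U=\frac{m^2}{t(2t-7)^2(5t-4)} .$$

Along the arc this function decreases strictly from $\infty$ to $0$. Hence the graph meets the boundary only at $N=N_0$, and it lies in $\mathcal U$ exactly for $N>N_0$. ∎

The curve $\gamma_2$ touches $\gamma_1$ at $\xi=\eta$. Both $\gamma_2$ and $\gamma_4$ start on $\gamma_3$ and are tangent to it, because every slope equals $-\omega$. To locate these starting points, put on $\gamma_3$

$$v=\frac{\rho^2}{b(1-\rho)},\qquad y=\frac{2v}{1-\rho}.$$

The curve $\gamma_2$ starts at the value $\rho_{**}$ where $v=9/2$. The curve $\gamma_4$ starts at $\rho_*=m(t_0)/(5t_0-4)$, where $v=t_0-7/2$ and

$$y+\frac2{v+7/2}=\frac52 . \tag{2.13}$$

By a *cusp* we mean a point at which $f$ reverses direction along a family.

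**Theorem 3.** *Let $\Gamma_k=1$.*

1. *There are constants $5/2<b_1<b_2$ such that $\gamma_2$ has one cusp for $b<1$, none for $1\le b\le b_1$, two for $b_1<b<b_2$, and one for $b\ge b_2$. Here $b_2=1/(6\eta_2+8\eta_2^2)$ with $\eta_2=(\sqrt{721}-25)/64$. The value $b_1$ is the one at which the function $Z$ in (2.14) acquires a double positive root.*

2. *For $b\ne1$, the derivative $df/dN$ on $\gamma_4$ is nonzero and has the sign of $1-b$. Moreover, $f\to1$ as $N\to\infty$.*

3. *For $b=1$, the curve $\gamma_4$ is the single point $(1,-\ln2)$. Its preimage contains a continuum of non-congruent relative equilibria, namely the roots of*
$$x^3+px^2-\frac{5x+p}{2\omega},\qquad p^2=1-\frac5\omega,\quad \omega>5 .$$

*If $(b,f)\ne(1,1)$, the level $F=f$ contains at most six relative equilibria, up to rotation, reflection and relabelling.*

*Proof.* **Part 1.** Differentiation gives $\eta\,df/d\eta=-2Z/(QXY)^2$, where

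$$\begin{aligned}Z={}&(4-8\nu)\eta^3+(24-32\nu)\eta^2+(18+5\nu-10\nu^2)\eta+2\nu(9+17\nu)\\&+(23\nu^2+44\nu-9)\xi+(34\nu-6)\xi^2+(1+4\nu)\xi^3 .\end{aligned} \tag{2.14}$$

With $O=2Y^2+8XY-X^2$, which is positive for $X\le4Y$, we can also write

$$Z=\nu O\,\Psi,\qquad \Psi=\frac{2X^2}\xi-\frac{Y^2}\eta+\frac{6(X-Y)(X+Y)^2}{O}. \tag{2.15}$$

In particular, $Z>0$ at $\xi=\eta$. We apply Descartes's rule of signs to $Z$ as a Laurent polynomial in $\eta$.

If $\nu>1/2$, there is one sign change. So $Z$ has one positive root. It is simple and lies in $\eta>\xi$.

If $\nu\le1/2$, there are at most two positive roots. They lie in $\xi>\eta$, because $Z>8\eta^2+18\eta-9\xi-6\xi^2$. There are none for $1/5\le\nu\le1/2$.

For $\nu\le1/5$ and fixed $\xi$, the function $Z$ increases with $\nu$. As $\nu\to0$ it tends to $\xi^3-6\xi^2-9\xi$. Hence, for $\nu\le1/2$, $Z$ changes sign exactly when $\nu<\nu_1$, for some $\nu_1\in(0,1/5)$. It then has two simple roots. Put $b_1=1/(2\nu_1)$.

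It remains to decide which roots satisfy $X<4Y$. At the endpoint $\xi=3+4\eta$, the sign of $Z$ is that of $128\eta^2+100\eta-3$. This is positive for $b<b_2$ and negative for $b>b_2$. For $\xi\ge3$ and $\nu\le1/5$, termwise differentiation gives

$$\frac{\partial (Z/\xi)}{\partial\xi}\ge58\nu-5\nu>0 .$$

So for $b\le b_2$ no root lies beyond the endpoint. At $b=b_2$ the endpoint is a simple root, whence $b_1<b_2$. For $b>b_2$ exactly one root lies on the family. This proves part 1.

**Part 2.** Equation (2.7) is equivalent to $1/b-1=\varepsilon G/(t(8-t))$. So $\varepsilon$ has the sign of $1-b$, and $\varepsilon=O(N^{-2})$. This gives $f\to1$. Put

$$\begin{aligned}\Phi_0&=(16+\varepsilon^2)N^2+4t^2(N+2),\\ \Phi_1&=(13t-2t^2-12)N^2+t(44-10t)N+t(16-11t),\\ \Phi_2&=(8+2\varepsilon^2)N^2+(9t^2-40t+64)N+10t^2 .\end{aligned}$$

Then $dt/dN=-\varepsilon t(8-t)(2N+t)/\Phi_0$, and

$$\frac{df}{dN}=\varepsilon\,\frac{t(8-t)(2N+t)(N+1)\Phi_2-\Phi_0\Phi_1}{(N+1)^2G_2^2\Phi_0}.$$

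In $\mathcal U$ we have $3.5<t<4.6$. Therefore the numerator exceeds

$$15(2N^2+5N)(8N^2+34N+120)-(17N^2+85N+170)(9N^2+32N).$$

All coefficients of this polynomial are positive, which proves part 2.

**Part 3.** For $b=1$ we have $t\equiv4$, $N_0=9$ and $\omega=(N+1)/2$. Theorem 2 gives $f=1$, $h=-\ln2$ and the stated cubic. Different values of $\omega$ give non-congruent configurations.

Finally, off this continuum a level $F=f$ meets the second family at most three times and each other family at most once. ∎

The continuum is explained by the following identity, which holds whenever $p^2-2r=1$:

$$2\prod(1-x_k^2)-\operatorname{disc}P=(pr-5s)^2 . \tag{2.16}$$

For $b=1$ it shows that $H\ge-\ln2$ on collinear configurations with $F=1$. Equality holds along the whole curve $pr=5s$.

## 3. Application

We now study the stability of the critical trajectories. Fixing $F$ and factoring out rotations gives a system with two degrees of freedom. At an equilibrium, its characteristic polynomial has the form

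$$\mu^4+T\mu^2+\Delta .$$

The *index* of the equilibrium is the Morse index of the reduced Hamiltonian. We use three standard facts.

- A nondegenerate point of index 0 is orbitally Lyapunov stable, by the Lagrange–Dirichlet argument.
- If $\Delta<0$ or $T<0$, the point is unstable. The case $\Delta<0$ is that of odd index.
- If $\Delta>0$, $T>0$ and $T^2>4\Delta$, the point is linearly stable, of type centre–centre.

For a point from Theorem 1, put $\Pi=\Gamma_1\Gamma_2\Gamma_3$ and

$$\ell_k=\frac{bg_k}{(\rho_k+q)^2},\qquad e_k=\frac{\ell_k}{\Gamma_k}-\frac1{(1-\rho_k)^2},\qquad C=\frac1q\sum\Gamma_k\rho_k\ell_k,\qquad \chi=\frac{2\,\mathrm{area}}{S},$$

where the area is that of the vortex triangle. When the roots of (2.4) are distinct, $e_k>0$ for $u_k^-$ and $e_k<0$ for $u_k^+$.

**Theorem 4.** *For arbitrary positive intensities, the index of a non-collinear equilibrium equals that of the form*

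$$R=\sum e_kJ_k^2+\frac1C\Big(\sum\ell_kJ_k\Big)^2\quad\text{on the plane}\quad\sum J_k=0 .$$

*Moreover,*

$$\Delta=\frac{4b\chi^2q^2w_1w_2w_3}{\sigma}\Big[C\sum e_ie_j+\sum e_k(\ell_i-\ell_j)^2\Big], \tag{3.1}$$

$$T=\frac{q^2}{\sigma^2}\sum w_iw_j(\ell_i-\ell_j)^2+2\sum e_k\Big(\frac{q\Gamma_kw_k\rho_k\ell_k}{\sigma}+2b\Pi g_k\chi^2\Big). \tag{3.2}$$

*Proof.* Freeze $q$ and write $K=\sum V_k(\rho_k)+bE$, where

$$V_k=\Gamma_k^2\ln(1-\rho)-bw_k\ln(\rho+q)+\omega\Gamma_k\rho,\qquad E=\sum w_k\ln(\rho_k+q)-\sum\Gamma_i\Gamma_j\ln d_k .$$

Up to a constant, $E$ is the usual energy of three vortices on a sphere, in stereographic coordinates. At the equilibrium, $V_k'=0$, $V_k''=\Gamma_k^2e_k$ and $dE=0$.

Put $c_k=z_{ij}/(z_{ki}z_{jk})$ and $a_k=c_k\,\delta z_k$. From (2.2) and (2.3) we get

$$c_ic_j=\frac1{z_{ij}^2},\qquad b|c_k|^2=\frac{qg_k\ell_k}\sigma,\qquad \operatorname{Im}(z_kc_k)=\pm g_k\chi,$$

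with a sign that does not depend on $k$. Squaring the conjugate of the second relation in (2.2) gives

$$\sum_{l\ne k}\frac{\Gamma_l}{z_{kl}^2}-\frac{g_k\bar z_k^2}{(\rho_k+q)^2}=\frac{\Gamma_i\Gamma_j}{g_k}\,c_k^2 .$$

Hence the quadratic Taylor term of $E$ is

$$\begin{aligned}E_2&=\sum\frac{\sigma\Gamma_k|a_k|^2+\Pi\operatorname{Re}a_k^2}{g_k}-2\sum\Gamma_i\Gamma_j\operatorname{Re}(a_ia_j)\\&=\Big(\sum\Gamma_k\operatorname{Im}a_k\Big)^2+\sum w_iw_j\Big(\frac{\operatorname{Re}a_i}{g_i}-\frac{\operatorname{Re}a_j}{g_j}\Big)^2 .\end{aligned} \tag{3.3}$$

**The angular block.** Use the canonical variables $I_k=\Gamma_k\rho_k$ and $\arg z_k$, and put $\zeta_k=z_kc_k$. On variations $\delta z_k=\mathrm i\theta_kz_k$, the Hessian of $K$ is

$$\Theta=2b\Big[\chi^2\sum w_iw_j(\theta_i-\theta_j)^2+\Big(\sum\Gamma_k\theta_k\operatorname{Re}\zeta_k\Big)^2\Big].$$

It is positive definite modulo common rotations. Rotation invariance also gives $\sum\Gamma_k\operatorname{Re}\zeta_k=0$. In the variables $\theta_1-\theta_3$ and $\theta_2-\theta_3$, the determinant formula for a rank-one perturbation yields

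$$\det\Theta=4b^2\chi^2w_1w_2w_3\sum\frac{\Gamma_k|\zeta_k|^2}{g_k}=\frac{4b\chi^2q^2w_1w_2w_3}{\sigma}\,C .$$

**The radial block.** The Schur complement of $\Theta$ is the Hessian in $I$ of the critical value of $K$ over the angles. By the Lemma, the gradient of this critical value has components

$$\omega-\frac{\Gamma_k}{1-\rho_k}-\frac{bg_k}{\rho_k+q},$$

where $q$ now depends on $I$ through the last relation in (2.2). That relation gives $dq=\sum\ell_k\,dI_k/C$. So the Schur complement is $R$, with $J_k=\delta I_k$. This proves the statement about the index. Formula (3.1) is $\Delta=\det\Theta\cdot\det R$.

**The trace.** Write the quadratic term of $K$ as

$$\sum\Gamma_kM_k|\delta z_k|^2+\operatorname{Re}\sum_{k,l}\Lambda_{kl}\,\delta z_k\delta z_l .$$

The trace of the square of the linearized vector field equals $-2T$. Hence

$$T=\sum M_k^2-\sum_{k,l}\frac{|\Lambda_{kl}|^2}{\Gamma_k\Gamma_l}.$$

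By (3.3),

$$M_k=q\ell_k+\Gamma_ke_k\rho_k,\qquad \Lambda_{kk}=\frac{b\Pi c_k^2}{g_k}+\Gamma_k^2e_k\bar z_k^2,\qquad \Lambda_{ij}=-b\Gamma_i\Gamma_jc_ic_j .$$

The terms with $e_k^2$ cancel. Using $\operatorname{Re}\zeta_k^2=|\zeta_k|^2-2g_k^2\chi^2$, we obtain (3.2). ∎

**Corollary.** *Suppose each equation (2.4) has distinct roots. A triangle with all $u_k=u_k^-$ is orbitally stable. A triangle with exactly one root $u_k^+$ is orbitally stable if $\Delta>0$ and unstable if $\Delta<0$. The latter triangle exists for all large $\tau$. It is then stable if $\Gamma_k^2>b\Gamma_i\Gamma_j$ and unstable if $\Gamma_k^2<b\Gamma_i\Gamma_j$.*

*Proof.* The index of $R$ is at most the number of negative $e_k$. This gives the first two claims.

Now let $\tau\to\infty$. Then $g_i/u_i$ and $g_j/u_j$ equal $\tau/b+O(1)$, while $g_k/u_k\to g_k$. So the triangle inequalities hold. Further, $\ell_k=O(1)$ and

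$$\ell_i\sim\frac{\tau^2}{bg_i},\qquad e_i\sim\frac{\tau^2}{bw_i},\qquad e_k\sim-\frac{\tau^2}{\Gamma_k^2},\qquad C\sim\frac{\tau^2}b\Big(\frac{g_k^2}\sigma-\frac{\Gamma_i}{g_i}-\frac{\Gamma_j}{g_j}\Big),$$

and likewise for $\ell_j,e_j$. The bracket in (3.1) is therefore

$$\frac{\tau^6g_k^2}{b^3\sigma w_iw_j}\Big(1-\frac{b\Gamma_i\Gamma_j}{\Gamma_k^2}\Big)+o(\tau^6).\qquad\blacksquare$$

**Theorem 5.** *Let $\Gamma_k=1$. The nondegenerate critical trajectories have the following indices and stability.*

| Curve | Part | Index | Stability |
|---|---|---|---|
| $\gamma_1$ | $f<3\sqrt b/(\sqrt b+\sqrt2)$ | 0 | stable |
| $\gamma_1$ | $f>3\sqrt b/(\sqrt b+\sqrt2)$ | 2 | unstable |
| $\gamma_2$ | $Z<0$, $\eta>\xi$ (only for $b<1$) | 0 | stable |
| $\gamma_2$ | $Z>0$, $\eta\neq\xi$ | 1 | unstable |
| $\gamma_2$ | $Z<0$, $\eta<\xi$ (only for $b>b_1$) | 2 | unstable |
| $\gamma_3$ | $\rho<\rho_*$ or $\rho>\rho_{**}$ | 1 | unstable |
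| $\gamma_3$ | $\rho_*<\rho<\rho_{**}$ | 2 | contains a linearly stable arc if and only if $b<121/117$ |
| $\gamma_4$ | $b<1$ | 1 | unstable |
| $\gamma_4$ | $b>1$ | 2 | unstable near $N_0$, linearly stable for large $N$ |

*For $b=1$, every point of the fourth family is degenerate.*

*Proof.* **The curve $\gamma_1$.** Here all $e_k$ equal $e=b/(2\rho^2)-1/(1-\rho)^2$. Theorem 4 gives the polynomial $(\mu^2+2be)^2$. This recovers the threshold of [4].

**The curve $\gamma_2$.** After division by $(1-\kappa)^2/\nu$, the quantities $e_1,e_2,\ell_1,\ell_2,C$ become

$$\frac{X^2(\xi-\eta)}\xi,\qquad \frac{Y^2(\eta-\xi)}\eta,\qquad X^2,\qquad Y^2,\qquad \frac O3 .$$

The vectors $(0,1,-1)$ and $(2,-1,-1)$ are $R$-orthogonal. On them, $R$ has the signs of $\eta-\xi$ and $(\xi-\eta)\Psi$. By (2.15), this gives the indices.

Put $O_1=Y^2+6XY-X^2>0$. By (3.2), $T$ is a positive multiple of

$$(\xi-\eta)\Big[(X-Y)(X+Y)^2+\frac{X^3(4Y-X)}\xi-\frac{Y^2O_1}\eta\Big].$$

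On the part of index 2 we have $X>Y$ and $\Psi<0$. Hence

$$\frac{Y^2O_1}\eta>\frac{2X^2O_1}\xi+\frac{6O_1}{O}(X-Y)(X+Y)^2 .$$

For $X<4Y$ we have $2O_1>X(4Y-X)$ and $6O_1>O$. So $T<0$ on this part.

**The collinear Hessian.** Let $\mathbf x=(x_1,x_2,x_3)$. Let $L$ be the matrix with zero row sums and $L_{kl}=-(x_k-x_l)^{-2}$ for $k\ne l$. The quadratic term of $K$ splits into a longitudinal and a transverse part, with matrices

$$A=\operatorname{diag}\Big(D_k-\frac{2x_k^2}{(1-x_k^2)^2}\Big)+bL,\qquad B=\operatorname{diag}(D_k)-bL .$$

We have $B\mathbf x=0$. Let $A_0$ and $B_0$ be the restrictions of these forms to $\mathbf x^\perp$. The index is the sum of their indices, and

$$T=\operatorname{tr}AB,\qquad \Delta=\det A_0\det B_0 .$$

**The curve $\gamma_3$.** In the basis $(1,0,1)/\sqrt2$, $(0,1,0)$,

$$A_0=\frac b\rho\begin{pmatrix}\frac52-y&-\sqrt2\\-\sqrt2&v+\frac72\end{pmatrix},\qquad B_0=\frac b\rho\begin{pmatrix}\frac12&\sqrt2\\ \sqrt2&v-\frac12\end{pmatrix},\qquad T=\frac{b^2}{\rho^2}\Big(v^2+3v-\frac92-\frac y2\Big).$$

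The left side of (2.13) increases with $\rho$, so the index of $A_0$ changes from 0 to 1 at $\rho_*$. At that point $2v<y<5/2$, whence $\rho_*<\rho_{**}$ and $T<0$. The index of $B_0$ changes from 1 to 0 at $\rho_{**}$.

Put $\psi=v+3-9/(2v)$. The inequality $T>0$ means $1/(1-\rho)<\psi$. Equivalently,

$$\psi>1\quad\text{and}\quad b<\frac{(\psi-1)^2}{v\psi}.$$

For $v\le9/2$ we have $v\psi'\ge\psi-1$, so the last fraction increases with $v$ wherever $\psi>1$. At $v=9/2$ it equals $121/117$.

If $b\ge121/117$, then $T<0$ on the whole interval $(\rho_*,\rho_{**})$. If $b<121/117$, then $T>0$ and $\Delta=0$ at $\rho_{**}$. In that case the points just below $\rho_{**}$ are of type centre–centre.

**The curve $\gamma_4$: the index.** On vectors $(x_k\theta_k)$, the form $B$ equals $-b\sum x_ix_j(\theta_i-\theta_j)^2/d_k$. Its determinant modulo constant $\theta$ is

$$\frac{b^2x_1x_2x_3\sum x_kd_k}{\operatorname{disc}P}=-\frac{b^2s^2(8-t)}{\operatorname{disc}P}<0 .$$

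So $B_0$ is nondegenerate and has index 1.

For $p\ne0$, the passage from (2.8) to (2.7) and (2.11) consists of smooth invertible changes of variables and equations. Also, the root $t(N)$ is simple. Therefore the linearized system $A\,\delta\mathbf x+\mathbf x\,\delta\omega=0$ has a one-dimensional solution space. It is spanned by $(\mathbf x',\omega')$, where the prime denotes $d/dN$.

It follows that $A_0$ is degenerate exactly when $f'=2\mathbf x\cdot\mathbf x'=0$. By Theorem 3, this happens only for $b=1$. So the index of $A_0$ is constant on each of the connected sets $\{b<1,\ N>N_0\}$ and $\{b>1,\ N>N_0\}$. It suffices to compute it for $b$ near 1, with $N>9$ fixed.

At $b=1$ we have $\omega'=1/2\ne0$, so $A$ is nondegenerate. By (2.16), $A_0$ is positive semidefinite, and it has the null vector $\mathbf x'$. Hence $A$ has index 1, both at $b=1$ and nearby.

For $b\ne1$ near 1, the $A$-orthogonal complement of $\mathbf x^\perp$ is spanned by $A^{-1}\mathbf x$. On this vector, $A$ takes the value

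$$\mathbf x^{\mathsf T}A^{-1}\mathbf x=-\frac{f'}{2\omega'},$$

which has the sign of $b-1$. So $A_0$ has index 0 for $b<1$ and index 1 for $b>1$.

**The curve $\gamma_4$: stability for $b>1$.** Near $N_0$ we have $T<0$, by continuity from the point $\rho_*$ of $\gamma_3$.

As $N\to\infty$, (2.11) gives

$$\omega\sim bN/2,\qquad x_3\to1,\qquad x_1x_2\sim-1/N,\qquad x_1+x_2=O(1/N).$$

Hence $b/(x_2-x_1)^2\sim\omega/2$. From (2.8), $A_{33}=O(\omega^2)$. From $B\mathbf x=0$, $B_{33}\to0$.

Put $W=\operatorname{diag}(1,1,\omega^{-1/2})$. The matrix $WAW/\omega$ is bounded. Its entries $(1,3)$ and $(2,3)$ tend to zero, and its upper block tends to $\frac12\left(\begin{smallmatrix}3&-1\\-1&3\end{smallmatrix}\right)$. The matrix $W^{-1}BW^{-1}/\omega$ tends to $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\oplus0$.

So the eigenvalues of $AB/\omega^2$ tend to $1,0,0$. Thus $T\sim\omega^2$ and $\Delta=o(\omega^4)$. Since the index is 2, we have $\Delta>0$, and the point is of type centre–centre. ∎

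For the linearly stable points of index 2, Lyapunov stability depends on the nonlinear terms and is not decided here.
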